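# A short proof of Sumi's structure theorem for postcritically bounded polynomial semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sumi proved that if a postcritically bounded polynomial semigroup has disconnected Julia set, then the Julia set is bounded and uniformly perfect, and of any two of its components one surrounds the other. We give a short proof of his full structure theorem, with no assumption on the generators. Boundedness comes from Jensen's formula on a round annulus. The order comes from showing first that every component encloses the smallest filled-in Julia set.

## 1. The theorem and what is new

Throughout, $G$ is a semigroup, under composition, of polynomials of degree at least 2. Its Fatou set $F(G)\subset\hat{\mathbb C}$ is the open set where $G$ is normal, and its Julia set is $J(G)=\hat{\mathbb C}\setminus F(G)$. We always assume that $G$ is *postcritically bounded*: the closure $P^*$ of the set of finite critical values of all elements of $G$ is bounded. Put
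$$\hat K=\{z\in\mathbb C:\ \{g(z):g\in G\}\text{ is bounded}\}.$$
For a single polynomial $g$, we write $J(g)$, $K(g)$ and $A(g)=\hat{\mathbb C}\setminus K(g)$ for its Julia set, filled Julia set and basin of infinity.

For connected sets $X,Y\subset\mathbb C$, write $X<Y$ ("$Y$ surrounds $X$") if $X$ lies in a bounded component of $\mathbb C\setminus Y$. Write $X\le Y$ if $X<Y$ or $X=Y$.

The structure theorem has three parts, which are Theorems 2.7, 2.20 and 2.22 of Sumi [8].

**Theorem A.**

1. The components of $J(G)$ that lie in $\mathbb C$ are totally ordered by $\le$.
2. Every component of $F(G)$ is simply or doubly connected.
3. For $g\in G$ and a component $J$ of $J(G)$, the set $g^{-1}(J)$ is connected. Let $g^*J$ be the component of $J(G)$ containing it. If $J\subset\mathbb C$, then $g^*J\subset\mathbb C$. If $J_1\le J_2$, then $g^{-1}(J_1)\le g^{-1}(J_2)$ and $g^*J_1\le g^*J_2$.

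**Theorem B.** Suppose that $J(G)$ is disconnected.

1. We have $\infty\in F(G)$, so any two components of $J(G)$ are comparable. The Fatou component $F_\infty$ containing $\infty$ is simply connected. There is a greatest component $J_{\max}$ of $J(G)$, and it contains $\partial F_\infty$.
2. There is a least component $J_{\min}$, and it contains $\partial\hat K$. The set $\hat K\supset P^*$ misses the unbounded component of $\mathbb C\setminus J_{\min}$.
3. No component of $J(G)$ is a point, $\operatorname{int}\hat K\ne\emptyset$, and $\mathbb C\setminus J_{\min}$ is disconnected.
4. If $g\in G$ and $J(g)\cap J_{\min}=\emptyset$, then
$$J_{\min}<g^*J_{\min},\qquad g^{-1}(J(G))\cap J_{\min}=\emptyset,\qquad g(\hat K\cup J_{\min})\subset\operatorname{int}\hat K.$$
Moreover, $\operatorname{int}K(g)$ contains $J_{\min}$ and is the immediate basin of an attracting fixed point $z_g\in\operatorname{int}\hat K$.
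5. Every generating set of $G$ contains maps $h_1,h_2$ whose Julia sets lie in different components of $J(G)$ and which have the following properties:
   - $J(h_1)\cap J_{\min}=\emptyset$, so that part 4 applies to $h_1$;
   - $K(h_2)\subset\operatorname{int}K(h_1)$ and $z_{h_1}\in\operatorname{int}K(h_2)$;
   - $h_i^{-n}(J(h_j))\cap J(h_j)=\emptyset$ for $i\neq j$ and $n\ge1$.
6. The doubly connected components of $F(G)$ lie in $\mathbb C$ and are totally ordered by $\le$.

**Theorem C.**

1. If $\infty\in J(G)$, then $J(G)$ is connected and $\infty\in\operatorname{int}J(G)$.
2. The set $J(G)$ is uniformly perfect: the annuli in $F(G)$ that separate $J(G)$ have bounded moduli.
3. If $p\in J(G)$ is a superattracting fixed point of $g\in G$, then $p\in\operatorname{int}J(G)$. If in addition $J(G)$ is disconnected, then $p\in\operatorname{int}J_{\min}$ and $J(g)\subset J_{\min}$.

### Previous work

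Sun and Yang [9] showed that $J(G)$ can be disconnected, as it is for $\langle z^3,z^2/4\rangle$, and proved a precursor of B3. The only proof of Theorems A–C that I know is Sumi's. Later work, such as [7], quotes it.

The main difficulty is to prove $\infty\in F(G)$ when the generators do not form a compact family. Sumi proceeds as follows, with numbering from [8].

1. He proves Theorem A.
2. He constructs a doubly connected Fatou component between any two Julia components (Lemma 4.4).
3. He compares Green's functions to inject the components of $J(G)$, in order, into the components of a set attached to a real affine semigroup (Lemmas 4.8 and 4.9).
4. He transfers disconnectedness to an auxiliary semigroup of monomials (Corollary 2.13).
5. He derives a contradiction from the gaps in that semigroup's Julia set (Lemma 4.10).

### What is new

The statements are Sumi's. The contribution is a simpler proof, with two main changes.

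- **The point at infinity is treated directly.** Proposition 3 shows that if $\infty\in J(G)$, then $J(G)$ is the closure of the union of the basins $A(g)$, which is visibly connected. The proof never considers components of $J(G)$. Steps 1–4 above are replaced by Jensen's formula on a round annulus.
- **The inclusion in Lemma 4 is proved first.** It says that every bounded component of $J(G)$ encloses $\hat K$. In [7] this is recorded as a consequence of the structure theorem. Here it has a short direct proof, and A1–A3, B2 and B6 each follow in a few lines.

Several ideas are borrowed. The numbers $c(g)$ and the affine maps in Lemma 1 are Sumi's, and that lemma is a condensed form of his step 5. The Hausdorff limit in Lemma 4, the inversion in B3 and the use of backward invariance in B4–B5 also come from [8]. The device in Lemma 2 is known; compare [3, Theorem 4.1] and [6, Lemma 5]. The facts about hulls in Section 4 have counterparts in [7, §2]. The counting estimates, hyperbolicity criteria and examples of [8] are separate results, which we neither use nor reprove.

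## 2. Standard facts

We use the following textbook facts [1, 4, 5].

**Plane topology.** A compact subset of $\hat{\mathbb C}$ is connected if and only if all its complementary components are simply connected. If $X$ is connected and $D$ is a component of $\hat{\mathbb C}\setminus X$, then $\hat{\mathbb C}\setminus D$ is connected.

**One polynomial.** The basin $A(g)$ is connected and has boundary $J(g)$. If all finite critical values lie in $K(g)$, then $K(g)$ and $J(g)$ are connected. If they are all attracted to one finite attracting fixed point, then $\operatorname{int}K(g)$ is the basin of that point. See [5, Theorems 8.6, 9.5 and 19.1].

**Semigroups.** The set $F(G)$ is forward invariant under $G$, and $J(G)$ is backward invariant. By Montel's theorem, a closed set with at least three points that is backward invariant under a semigroup contains its Julia set. Hinkkanen and Martin [2, Corollary 3.1] proved that
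$$J(G)=\overline{\bigcup_{g\in G}J(g)}.\tag{1}$$
This does not require postcritical boundedness. For completeness, the appendix gives a short proof.

We also need a few immediate properties of $\hat K$. If $v$ is a critical value of $h$, then $g(v)$ is a critical value of $g\circ h$. Thus $P^*$ is forward invariant, and
$$\emptyset\ne P^*\subset\hat K\subset K(g)\qquad(g\in G).$$
In particular, **every $K(g)$ and every $J(g)$ is connected.**

The set $\hat K$ is the largest bounded forward invariant set, so it is compact. Its interior lies in $F(G)$ by Montel's theorem. Conversely, $\hat K\cap F(G)$ is open by equicontinuity. Hence
$$\hat K\cap J(G)=\partial\hat K.\tag{2}$$

## 3. The point at infinity

For $g\in G$ with leading coefficient $\lambda_g$, put
$$c(g)=-\frac{\log|\lambda_g|}{\deg g-1},$$
and let $M$ be the closure of $\{c(g):g\in G\}$ in $\mathbb R$.

**Lemma 1.** *If $M$ is unbounded above, then $[x,\infty)\subset M$ for every $x\in M$.*

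*Proof.* If $g$ and $h$ have degrees $N$ and $k$, then $\lambda_{g\circ h}=\lambda_g\lambda_h^N$, so
$$c(g\circ h)=\frac{(N-1)c(g)+N(k-1)c(h)}{Nk-1}.$$
This gives $c(g^n)=c(g)$. Replacing $g$ by $g^n$ and letting $n\to\infty$, we see that $M$ is mapped into itself by
$$T_h(x)=c(h)+\frac{x-c(h)}{k}.$$

Fix $f\in G$, of degree $d$. Conjugating $G$ by a dilation translates $M$, so we may assume $c(f)=0$. Then $T_f(x)=x/d$. Since $M$ is unbounded above, it meets $[t,dt]$ for every $t>0$.

Now let $h\in G$ have degree $k$, let $t>0$, and choose $x_n\in M\cap[k^nt,\,dk^nt]$. The points $T_h^n(x_n)\in M$ have a subsequential limit in $[c(h)+t,\,c(h)+dt]$. The numbers $c(h)$ are dense in the closed set $M$, so
$$M\cap[x+t,\,x+dt]\neq\emptyset\qquad\text{for all }x\in M,\ t>0.$$
Taking $t$ small, we see that no point of $M$ is the left endpoint of a component of $\mathbb R\setminus M$. ∎

**Lemma 2.** *Let $p\in\hat{\mathbb C}$ be a superattracting fixed point of $f\in G$ whose basin meets $F(G)$. Then $F(G)$ contains round annuli about $p$ in every neighbourhood of $p$. For $p=\infty$, these are annuli $\{a<\log|z|<b\}$ with $a$ arbitrarily large.*

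*Proof.* In a Böttcher coordinate $w$ at $p$, the map $f$ is $w\mapsto w^k$ with $k\geq 2$. Since $F(G)$ is open and forward invariant, it contains a polar rectangle $\{r<|w|<s,\ \alpha<\arg w<\beta\}$ with $0<r<s$ small. For large $n$, the image of this rectangle under $f^n$ is the whole annulus $\{r^{k^n}<|w|<s^{k^n}\}$.

The ratio of these radii tends to infinity. Also, $|w|$ is within a constant factor of $|z-p|$, or of $1/|z|$ if $p=\infty$. So these images contain the required round annuli. ∎

**Proposition 3.** *If $\infty\in J(G)$, then $J(G)=\overline{\bigcup_{f\in G}A(f)}$.*

*Proof.* The inclusion $\subset$ follows from (1). For the converse, suppose that $F(G)$ meets some $A(f)$. Translate so that $0\in\hat K$. By Lemma 2, $F(G)$ contains an annulus
$$R=\{a<\log|z|<b\},$$
where $a>c(f)$ can be taken as large as we like.

Let $g\in G$ and $t\in(a,b)$. The zeros $z_1,\dots,z_N$ of $g^n$, where $N=(\deg g)^n$, lie in $K(g)$ because $0\in K(g)$. Since $\log|\lambda_{g^n}|=-(N-1)c(g)$, Jensen's formula reads
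$$\frac1{2\pi}\int_0^{2\pi}\log|g^n(e^{t+i\theta})|\,d\theta
=c(g)+N\bigl(t-c(g)\bigr)+\sum_{j=1}^N\log^+\frac{|z_j|}{e^t}.$$
As $R$ misses $J(g)$, there are two cases.

- Suppose $R\subset K(g)$. The left side is bounded above as $n\to\infty$, and the sum is nonnegative, so $t\le c(g)$. Hence $c(g)\ge b$.
- Suppose $R\subset A(g)$. The connected set $K(g)$ contains $0$, so it lies in $\{|z|\le e^a\}$ and the sum vanishes. The left side tends to $+\infty$, so $t>c(g)$. Hence $c(g)\le a$.

Thus $M$ misses $(a,b)$.

Since $\infty\in J(G)$, formula (1) gives a $g$ with $J(g)\not\subset\{|z|\le e^a\}$. This $g$ falls under the first case, so $c(g)\ge b$. As $a$ can be arbitrarily large, $M$ is unbounded above. Lemma 1 now gives $M\supset[c(f),\infty)\supset(a,b)$, a contradiction. ∎

Every $A(f)$ is a connected neighbourhood of $\infty$. So Proposition 3 proves **C1**, and shows that a disconnected Julia set is bounded.

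## 4. The surrounding order

For a bounded connected set $X\subset\mathbb C$, let $\operatorname{ext}X$ be the component of $\hat{\mathbb C}\setminus X$ containing $\infty$. The hull $\operatorname{fill}X=\hat{\mathbb C}\setminus\operatorname{ext}X$ is connected. For *disjoint* bounded connected sets $X$ and $Y$, we have three elementary facts.

- **(H1)** $X<Y$ if and only if $X$ meets $\operatorname{fill}Y$. This holds because $X$ lies in a single component of $\hat{\mathbb C}\setminus Y$.
- **(H2)** If $X<Y$, then $\operatorname{fill}X\subset(\operatorname{fill}Y)\setminus Y$; hence $\le$ is a partial order. Indeed, if $D$ is the component of $\hat{\mathbb C}\setminus Y$ containing $X$, then the connected set $\hat{\mathbb C}\setminus D$ lies in $\operatorname{ext}X$.
- **(H3)** If the two hulls meet, then $X<Y$ or $Y<X$. Indeed, if $Y\not<X$, then the connected set $\operatorname{fill}X$ misses $Y$ and meets $\operatorname{fill}Y$, so it lies in $\operatorname{fill}Y$.

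**Lemma 4.** *Every component $J\subset\mathbb C$ of $J(G)$ satisfies $\hat K\subset\operatorname{fill}J$.*

*Proof.* Otherwise some path $\gamma$ joins $\hat K$ to $\infty$ and avoids $J$. Since $\hat K\subset K(g)$, this path meets every $J(g)$.

Fix $x\in J$. By (1), there are $g_n\in G$ with $\operatorname{dist}(x,J(g_n))\to0$. A subsequence of the continua $J(g_n)$ converges, in the Hausdorff metric of the sphere, to a continuum $X\subset J(G)$. This continuum contains $x$, so $X\subset J$. But $X$ also meets $\gamma$, a contradiction. ∎

**Proof of A1.** Combine Lemma 4 with (H3). ∎

**Proof of A2.** Let $U$ be a component of $F(G)$, and let $C$ be a component of $\hat{\mathbb C}\setminus U$ with $\infty\notin C$. Since $\partial C\subset\partial U\subset J(G)$, the set $C$ meets, and therefore contains, a component $J$ of $J(G)$. The connected set $\hat{\mathbb C}\setminus C$ lies in $\operatorname{ext}J$, so
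$$\hat K\subset\operatorname{fill}J\subset C.\tag{3}$$
There is therefore at most one such $C$, and $\hat{\mathbb C}\setminus U$ has at most two components. ∎

**Proof of A3.** Let $V$ be a component of $\hat{\mathbb C}\setminus J$. It is simply connected. We show that the components of $g^{-1}(V)$ are simply connected too, which proves that $g^{-1}(J)$ is connected.

If $V\subset\mathbb C$ and $\gamma\subset g^{-1}(V)$ is a Jordan curve, then $g\circ\gamma$ winds around no point outside $V$. By the argument principle, the inside of $\gamma$ lies in $g^{-1}(V)$, as required.

If $\infty\in V$, then $V$ contains no finite critical value of $g$, by Lemma 4. The set $g^{-1}(V)$ is connected because $g^{-1}(\infty)=\{\infty\}$, and it is simply connected by the Riemann–Hurwitz formula. This also shows, for $J\subset\mathbb C$, that
$$\operatorname{fill}g^{-1}(J)=g^{-1}(\operatorname{fill}J).\tag{4}$$

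If $J\subset\mathbb C$, then $\infty\notin J(G)$ by C1, so $g^*J\subset\mathbb C$. Finally, if $J_1\le J_2$, then (4) gives
$$g^{-1}(J_1)\subset\operatorname{fill}g^{-1}(J_2)\subset\operatorname{fill}g^*J_2.$$
The two sets in each asserted inequality are equal or disjoint, so (H1) gives both inequalities. ∎

## 5. Proof of Theorem B

Assume that $J(G)$ is disconnected. By C1, it is a compact subset of $\mathbb C$.

**The greatest component (B1).** Let $J_{\max}$ be a component containing a point of $J(G)$ of largest modulus. No component surrounds it, so it is the greatest by A1. Thus the simply connected domain $\operatorname{ext}J_{\max}$ lies in $F(G)$. Its boundary lies in $J_{\max}$, so it equals $F_\infty$.

**The least component (B2).** By (2), each point of the nonempty set $\partial\hat K$ lies in a component of $J(G)$. By Lemma 4 and (H1), that component is $\le$ every component. So it is the least component $J_{\min}$, whichever point was chosen. Lemma 4 also gives $\hat K\subset\operatorname{fill}J_{\min}$.

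**Doubly connected Fatou components (B6).** These differ from $F_\infty$, so they are bounded. Their hulls all contain $\hat K$ by (3). Now apply (H3).

**No component is a point.** Suppose, after a translation, that $\{0\}$ is a component. Then $\hat K=\{0\}$ by Lemma 4, so every $g\in G$ fixes $0$. By A3 the finite set $g^{-1}(0)$ is connected, so $g$ is a monomial. Conjugating by $1/z$ gives another semigroup of monomials, which is postcritically bounded. Its Julia set is disconnected and contains $\infty$, contrary to C1.

It follows that, for every component $J$ and every $g\in G$,
$$g^*J=J\iff J(g)\subset J.\tag{5}$$
The forward implication is Montel's theorem, since $J$ is infinite. The reverse implication holds because $g^{-1}(J(g))=J(g)$.

**B4 and the rest of B3.** By (1), there is a $g\in G$ with $J(g)\cap J_{\min}=\emptyset$. Let $g$ be any such map. By (5) and A3, every component $J$ satisfies
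$$J_{\min}<g^*J_{\min}\le g^*J.$$
Hence $g^{-1}(J(G))$ misses $J_{\min}$. So $g(J_{\min})$ is a connected subset of $F(G)$. It meets $\hat K$ because it contains $g(\partial\hat K)$. By (2),
$$g(J_{\min})\subset\operatorname{int}\hat K.$$

Put $L=\operatorname{fill}J_{\min}$. We have shown that $\emptyset\neq\operatorname{int}\hat K\subset L\setminus J_{\min}$, which completes B3.

For each $h\in G$, the map $h\circ g$ sends $\partial L\subset J_{\min}$ into $\hat K$. By the maximum principle these maps are uniformly bounded on $L$, so $g(L)\subset\hat K$. Since $g$ is open and $g(\partial L)\subset\operatorname{int}\hat K$, the continuum $g(L)$ lies in one component $V$ of $\operatorname{int}\hat K$. In particular, $g(\hat K\cup J_{\min})\subset\operatorname{int}\hat K$.

As $V\subset L$, the map $g$ sends $V$ into the compact set $g(L)\subset V$. By the Schwarz–Pick lemma, it has an attracting fixed point $z_g\in V$ that attracts all of $V$, and hence all of $L$. Since $L\supset P^*$, the basin of $z_g$ is $\operatorname{int}K(g)$.

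This basin contains $J_{\min}$ and equals $\bigcup_{n\geq1} g^{-n}(L)$. Each set $g^{-n}(L)$ contains $z_g$ and is connected by (4). So the basin is connected, which proves B4.

**Generators (B5).** If the Julia sets of all generators lay in one component $J$, then (5) would make $J$ backward invariant under $G$. Montel's theorem would give $J(G)=J$. So there are generators $h_1,h_2$ and components $J_2<J_1$ with $J(h_i)\subset J_i$.

Since $J_1\ne J_{\min}$, B4 applies to $h_1$, and $z_{h_1}\in\operatorname{int}\hat K\subset\operatorname{int}K(h_2)$. The connected set $K(h_2)\subset\operatorname{fill}J_2$ misses $J(h_1)$ by (H2), and it meets $K(h_1)$. Hence it lies in $\operatorname{int}K(h_1)$. Finally, for $i\ne j$, applying (5) to $h_i^n$ shows that $h_i^{-n}(J_j)$ misses $J_j$. ∎

## 6. Proof of Theorem C

C1 was proved in Section 3.

**C2.** If $J(G)$ is connected, no annulus separates it. Otherwise, by B1 and B3, we may translate and choose $0<r<s$ so that
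$$\{|z|\le r\}\subset\hat K,\qquad \{|z|\ge s\}\subset F_\infty.$$
Let an annulus $R\subset F(G)$ separate $J(G)$, and let $U$ be the Fatou component containing $R$. Then $\hat{\mathbb C}\setminus U$ meets both sides of $R$, so by A2 it has exactly one component on each side. By (3), one of these contains $\hat K$. The other contains $\infty$, and hence $F_\infty$.

Thus $R$ lies in $\{r<|z|<s\}$ and separates its boundary circles. Therefore $\operatorname{mod}R\le\frac1{2\pi}\log(s/r)$.

**C3.** If $p\notin\operatorname{int}J(G)$, then $F(G)$ meets the basin of $p$. By Lemma 2, $\{p\}$ is then a component of $J(G)$. Since $J(G)$ is infinite, it is disconnected, and this contradicts B3.

Now suppose that $J(G)$ is disconnected. Then $p$ is finite and $p\in P^*\cap J(G)\subset\partial\hat K\subset J_{\min}$. A small disc about $p$ lies in $J(G)$, and therefore in $J_{\min}$. If $J(g)$ missed $J_{\min}$, then B4 would give $p=g(p)\in\operatorname{int}\hat K\subset F(G)$, which is false. So the connected set $J(g)$ lies in $J_{\min}$. ∎

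## Appendix. A proof of (1)

Let $\Omega$ be the complement of the right side of (1). Clearly $F(G)\subset\Omega$. By Montel's theorem, it suffices to show that $h(\Omega)\subset\Omega$ for all $h\in G$. Since $h(\Omega)$ is open, it is enough to show that it misses every $J(g)$.

Suppose that it meets $J(g)$. As $J(g)$ is perfect, there is a closed disc $B\subset\Omega\cap\mathbb C$ that avoids the at most two exceptional points of $g$ and whose centre is mapped by $h$ into $J(g)$. If an open set meets $J(g)$, then its images under all sufficiently high iterates of $g$ cover any given compact set without exceptional points [1, Theorem 6.9.4]. So for large $n$, the map $q=g^n\circ h$ satisfies $q(B)\supset B$. By compactness, some $q$-orbit stays in $B$, so $B$ meets $K(q)$.

Choose $\rho>0$ such that $|g(z)|,|h(z)|\ge2|z|$ for $|z|\ge\rho$. Since $h(B)$ meets $A(g)$, the set $q(B)$ meets $\{|z|\ge\rho\}$ for large $n$. So $B$ also meets $A(q)$. Hence $B$ meets $J(q)$, contrary to $B\subset\Omega$. ∎
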